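# Rough strings of ultracold molecules in a synthetic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of polar molecules whose rotational states form a synthetic lattice with tunneling $t$ and dipolar exchange $V$. Mean-field and small-system calculations find that for $V<0$ the molecules bind into a string, usually described as having a finite width and breaking the synthetic translation symmetry. We treat this regime rigorously, for chains of any length and an unbounded synthetic lattice. We prove that a string forms for every $V<0$ and dissolves continuously at exactly $V=0$. We then prove that at small $|V|/t$ the string is rough: the mean synthetic separation of molecules $i$ and $j$ is at least of order $(t/|V|)\sqrt{\ln|i-j|}$. The width therefore diverges, the symmetry is unbroken, and the spectrum is gapless. The proof compares the string's imaginary-time world sheet with the integer-valued Gaussian free field.

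## I. Introduction

Microwaves can couple the rotational states of a polar molecule into a synthetic lattice, and dipole interactions let neighboring molecules trade positions on it [1]. Such lattices have been realized with molecules [2] and with interacting Rydberg atoms [3,4].

Sundar, Gadway, and Hazzard predicted with mean-field theory that a chain of these molecules collapses into a quantum string [1]. Sundar, Thibodeau, Wang, Gadway, and Hazzard [5] supported this with matrix product state calculations, mainly for six molecules. They found strings for $V/t\lesssim0$ and $V/t\gtrsim2$, and a gas in between. They also solved the model at $t=0$, where the ground states are two or three synthetic sites wide. In the resulting picture, the string has a finite width and spontaneously breaks the discrete synthetic translation symmetry. Mean-field theory extends this picture to arbitrarily weak attraction [1,6].

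However, at $t\neq0$ the numerical evidence in Ref. [5] concerns only adjacent molecules in short chains. That work left open the separation of distant molecules, the order of the transition near $V=0$, and the fate of the gapless excitations.

In this paper, we answer these questions for weak attraction, with bounds that are uniform in the chain length. We show that the molecules bind for every $V<0$, that the transition is continuous and lies exactly at $V=0$, and that the neighbor separation diverges there as $t/|V|$.

Our main result is that the weakly bound string is not the finite-width string of the earlier picture. Each molecule stays close to its neighbors, but the separation of distant molecules grows without bound, and the symmetry breaking predicted by mean-field theory does not occur.

This article is organized as follows. Section II defines the model. Section III establishes binding, and Sec. IV establishes roughness and its consequences. Section V discusses other interactions, and Sec. VI summarizes. The appendices contain the longer proofs.

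## II. Setup

Molecule $j=1,\dots,N$ occupies the synthetic site, or height, $h_j\in\mathbb Z$. The Hamiltonian is

$$
H=t\sum_{j=1}^{N}K_j+\sum_{j=1}^{N-1}\left(VX_j+WP_j\right),\qquad K_j=2-S_j-S_j^\dagger ,\tag{1}
$$

with $t>0$. The operator $S_j$ raises $h_j$ by one. The operator $X_j$ swaps $h_j$ and $h_{j+1}$ if they differ by one, and gives zero otherwise. The operator $P_j$ projects onto $h_j=h_{j+1}$.

For $W=0$, this is the model of Ref. [5], shifted by $2tN$ so that free molecules have ground-state energy zero. The $W$ term is the modified interaction considered there. We call the parameters *attractive* if

$$
V<0,\qquad V\le W\le0 ,
$$

and we write $v=|V|$ and $\ell=t/v$. All off-diagonal elements of $H$ are then nonpositive.

We work with wave functions of the relative coordinates $r_j=h_{j+1}-h_j$, and denote the bottom of the spectrum by $E_N$, with $E_1=0$. Appendix A shows that this reproduces the limit $N_{\rm int}\to\infty$ of an open synthetic lattice with $N_{\rm int}$ sites, which is the extrapolation made in Ref. [5]. As in that work, we characterize the ground state by

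$$
\sigma^{ij}=\langle|h_i-h_j|\rangle .
$$

Throughout, $c$ and $C$ are positive numerical constants that may change from line to line.

### A. Special cases

At $V=W=0$ the molecules are independent. For $N=2$ and $W=0$, they bind when $V<0$ or $V>2t$ [1]. At $t=W=0$, the ground states occupy at most three synthetic sites, so $\sigma^{ij}\le2$ at every distance [5].

### B. Comparison to earlier works

Later studies of this model include quantum Monte Carlo for two-dimensional arrays [7] and finite-temperature mean-field theory [6]. We know of no earlier rigorous result on its string phase at $t\ne0$. For a related system of molecular chains in real-space optical lattices, Capogrosso-Sansone and Kuklov predicted a roughening transition from an effective elastic-string model [8].

Rigorous roughness results for classical surfaces begin with Fröhlich and Spencer [9], whose theorem we use. We also borrow four ideas:

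- the reflection argument of Benjamini, Häggström, and Mossel [10];
- the duplication method for lattice Gaussians of Regev and Stephens-Davidowitz [11];
- its application to height functions through Gaussian mixtures, by Aizenman, Harel, Peled, and Shapiro [12];
- the trade of randomly frozen edges for a change of temperature, by Dario and Garban, and by Dario, van Engelenburg, and Garban [13,14].

These works treat classical models. The new difficulty here is the off-diagonal exchange, which both ties molecules together and displaces them. The main new step is to control it uniformly in $N$, on the natural length scale $\ell$ (Appendix C).

## III. Binding for every $V<0$

**Theorem 1.** *For attractive parameters and every $N\ge2$, $H$ has a unique normalizable ground state. There is a finite $\xi$, depending only on $v/t$, such that*

$$
\langle(h_i-h_j)^2\rangle\le\xi^2|i-j| .\tag{2}
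$$

*If $v\le t$, then $\xi\le C\ell$ and*

$$
-C\,V^2/t\le E_N/(N-1)\le-c\,V^2/t .\tag{3}
$$

*If instead $W=0$ and $0\le V\le t$, then $E_N=0$ and there is no normalizable ground state.*

The attractive case is proved in Appendices A and B. The idea is that cutting any bond costs an energy that is bounded below independently of $N$.

For the last statement, consider two adjacent molecules with all other heights fixed. Write their amplitudes as $a=\psi(n,n)$, $b=\psi(n+1,n+1)$, $x=\psi(n,n+1)$, and $y=\psi(n+1,n)$, and let $s=(x+y)/2$. Then

$$
|a-x|^2+|a-y|^2+|b-x|^2+|b-y|^2+4\,\mathrm{Re}\,\bar xy=2|a-s|^2+2|b-s|^2+4|s|^2 .
$$

Summing over $n$ gives $K_j+K_{j+1}+2X_j\ge0$. For $0\le V\le t$, it follows that $H\ge\frac t2(K_1+K_N)$, and this operator has no normalizable zero mode. Widely spread states have energy approaching zero, so $E_N=0$.

The string-gas transition is therefore exactly at $V=0$. By Eq. (3), the energy density has no kink there.

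## IV. Roughness of the weakly bound string

**Theorem 2.** *There is a constant $c_0>0$ such that, for attractive parameters with $v\le c_0t$, every $N$, and all $i\ne j$,*

$$
\sigma^{ij}\ge c\,\ell\,\sqrt{\ln(1+|i-j|)} ,\tag{4}
$$

$$
\left|\langle e^{\mathrm iq(h_i-h_j)}\rangle\right|\le\frac{C}{\min(1,|q|\ell)\,\sqrt{\ln(1+|i-j|)}}\qquad(0<|q|\le\pi).\tag{5}
$$

Equations (2) and (4) show that the neighbor separation is of order $\ell$, and that the width diverges with the length of the string. The correlation in Eq. (5) is the two-point function of the order parameter for synthetic translations. It decays at every nonzero $q$, so the symmetry is unbroken.

### A. Ground-state correlations

We obtain Theorem 2 by comparison with a classical surface. Let $\varphi$ be an integer-valued field on $\mathbb Z^2$ that vanishes outside the box $\{-L,\dots,L\}^2$, with weight

$$
\exp\Big[-\frac{J_1}{2}\sum_e(\nabla_e\varphi)^2\Big],
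$$

where $\nabla_e\varphi$ is the difference across the edge $e$. Let $\rho(k)$, $s_L^2$, and $f_L(q)$ be the law, variance, and characteristic function of the central height $\varphi_0$. We use two known results.

1. There are $J_1\in(0,1]$ and $c>0$ such that $s_L^2\ge c\ln(L+2)$ for all $L\ge0$. This is the Fröhlich–Spencer theorem [9]; see Refs. [14,15] for zero boundary conditions. We fix such a $J_1$.
2. The law $\rho$ is log-concave: $\rho(k)^2\ge\rho(k-1)\rho(k+1)$ [16].

**Theorem 3.** *There is a constant $c_0>0$ such that, for attractive parameters, every integer $m$ with $1\le m\le c_0\ell$, all real $q$, and all $i\neq j$,*

$$
\left|\langle e^{\mathrm iq(h_i-h_j)}\rangle\right|\le f_L(mq),\qquad L=|i-j|-1 .\tag{6}
$$

The proof is in Appendices B–D. In outline, we cut imaginary time into slices of duration proportional to $m^2/t$. In a typical slice a molecule diffuses over many times $m$ sites without interacting. The interaction events form rare clusters. Freezing these clusters can only reduce the fluctuations, and rare frozen regions can be absorbed into a modest increase of stiffness.

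*Proof of Theorem 2.* Compare $\rho$ with the two-sided geometric law that has the same value at zero. By log-concavity, their difference changes sign at most once for $k\ge0$, from positive to negative. The geometric law thus has the larger variance, which gives

$$
\rho(0)\le(1+2s_L^2)^{-1/2}.
$$

Being symmetric and unimodal, $\rho$ is a mixture of uniform laws on $\{-n,\dots,n\}$, and $\rho(0)$ is the average of $1/(2n+1)$. The explicit formulas for uniform laws and Jensen's inequality give

$$
|f_L(q)|\le\frac{\rho(0)}{|\sin(q/2)|},\qquad
\langle|\varphi_0|\rangle\ge\frac14\Big(\frac1{\rho(0)}-\rho(0)\Big)\ge c\sqrt{\ln(L+2)} .
$$

Let $m_0=\lfloor c_0\ell\rfloor\ge c_0\ell/2$. Insert Eq. (6) into the identity

$$
|x|=\frac2\pi\int_0^\infty\frac{1-\cos qx}{q^2}\,dq .
$$

This gives $\sigma^{ij}\ge m_0\langle|\varphi_0|\rangle$, which is Eq. (4). For Eq. (5), choose $m=\min(m_0,\lfloor\pi/|q|\rfloor)$, so that $\min(m_0|q|,\pi/2)\le m|q|\le\pi$. ∎

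### B. Excitations

Roughness implies that the string is gapless. Let $\psi$ be the ground state, take $N\ge3$, and set $F=h_N-h_1$. The symmetry $h\to-h$ makes $F\psi$ orthogonal to $\psi$. Only the tunneling of the two end molecules and the exchange on the two end bonds change $F$, each by one unit. The identity (A2) below then gives $\langle F\psi|H-E_N|F\psi\rangle\le2t+v$. For $v\le c_0t$, the excitation gap is therefore at most

$$
\frac{2t+v}{\langle F^2\rangle}\le\frac{C\,V^2}{t\ln N}.
$$

## V. Dependence on the form of interactions

Reference [5] found that $W<0$ narrows the strings, and studied $W=-|V|$ numerically. Our theorems cover the whole interval $-|V|\le W\le0$. At weak coupling, this added attraction therefore does not restore a finite width.

The proofs use the signs of the interactions, their nearest-neighbor range, and translation invariance in the synthetic direction. They do not cover $W>0$, the $1/r^3$ tail, or level-dependent couplings. They also do not describe the opposite order of limits, in which $N\to\infty$ at fixed $N_{\rm int}$.

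## VI. Summary

We proved that the molecular chain forms a string for every $V<0$, and that it unbinds continuously at $V=0$. Near that point, the binding energy per molecule is of order $V^2/t$ and the neighbor separation is of order $t/|V|$. In an interval of weak attraction, the string is rough, symmetric, and gapless. The finite width found at $t=0$ therefore cannot persist throughout $V<0$.

Several questions remain open. Our constant $c_0$ is very small and is not an estimate of a phase boundary. We expect a roughening transition at finite $|V|/t$, but have not proved that a finite width survives at any $t>0$. We also expect Eq. (4) to be sharp, whereas the upper bound from Eq. (2) grows as $\sqrt{|i-j|}$. Finally, we have not determined the many-body phase diagram for $V>t$.

## Appendix A: Proof that the molecules bind

We prove existence of the ground state, the neighbor bound $\langle r_j^2\rangle\le\xi^2$, and Eq. (3). The proof is by induction on $N$. Assume that every shorter chain has a positive normalized ground state, and put $\Omega=2t+v$.

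Let $H_L$ and $H_R$ be the Hamiltonians of the molecules to the left and right of bond $j$. Replacing a state by the square root of its marginal distribution on $r_1,\dots,r_{j-1}$ can only lower $\langle H_L\rangle$, by the Cauchy–Schwarz inequality. Hence $H_L\ge E_j$, and likewise $H_R\ge E_{N-j}$.

*An end molecule is mobile.* Let $\psi$ be the ground state of $a<N$ molecules, and let $\alpha=\langle\psi|S_a|\psi\rangle$. We claim that

$$
\alpha\ge\alpha_0:=\frac{t}{e\Omega}.
$$

For $a=1$ we have $\alpha=1$. Otherwise, let $H'$ be the Hamiltonian of the first $a-1$ molecules. Since $X_{a-1}+P_{a-1}\le1$, we have $\langle H'-E_a\rangle\le v$. Dropping the last bond from the Dyson series removes only nonnegative terms, so componentwise

$$
\psi=e^{-s(H-E_a)}\psi\ge e^{-stK_a}e^{-s(H'-E_a)}\psi .
$$

The operator $S_ae^{-stK_a}$ is entrywise at least $st\,e^{-2st}$ times the identity. Jensen's inequality gives $\alpha\ge st\,e^{-2st-sv}$, and the choice $s=1/\Omega$ proves the claim.

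*Cutting a bond costs energy.* Use the trial state $\psi_L\,g(r_j)\,\psi_R$. Here $\psi_{L,R}$ are the ground states of the two pieces, and $g(r)\propto z^{|r|}$ is normalized.

The terms of $H_L$ that move molecule $j$ have total norm at most $\Omega$. Their expectation is multiplied by $\sum_rg(r)g(r+1)=2z/(1+z^2)$. The same holds on the right. Moreover, $\langle X_j\rangle\ge2\alpha_0^2g(1)^2$ and $W\langle P_j\rangle\le0$. Thus

$$
E_N-E_j-E_{N-j}\le\frac{2\Omega(1-z)^2-2v\alpha_0^2z^2(1-z^2)}{1+z^2}.
$$

Choose $1-z=u:=v\alpha_0^2/(4\Omega)\le1/4$. Then $z^2(1+z)\ge1/2$, and

$$
E_N\le E_j+E_{N-j}-\Delta,\qquad\Delta=\Omega u^2 .\tag{A1}
$$

*Localization.* For a real function $F$ of the configuration $x$,

$$
\langle F\Psi|H-E|F\Psi\rangle=\mathrm{Re}\langle F^2\Psi|H-E|\Psi\rangle+\frac12\sum_{x\ne y}|H_{xy}|\,[F(x)-F(y)]^2\,\mathrm{Re}\,\overline{\Psi(x)}\Psi(y).\tag{A2}
$$

Take $E=E_N$, $\|\Psi\|=1$, and $F=\min\{(|r_j|-1)_+,R\}$. Both $X_j$ and $P_j$ annihilate $F\Psi$, so by Eq. (A1) the left side is at least $\Delta\|F\Psi\|^2$. The terms that change $F$ do so by one unit and have total norm at most $4t+2v$. Hence

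$$
\Delta\|F\Psi\|^2\le\Omega+R^2\|(H-E_N)\Psi\| .
$$

The last term vanishes along a minimizing sequence, because $H$ is bounded. Such a sequence is therefore tight in every $r_j$, and a subsequence converges in norm to a ground state. By the Perron–Frobenius theorem this state is unique and positive, which closes the induction.

Letting $R\to\infty$ in the ground state gives

$$
\langle r_j^2\rangle^{1/2}\le\xi:=1+1/u .
$$

For $v\le t$, we have $\xi\le C\ell$ and $\Delta\ge cv^2/t$.

*Energy.* Iterating Eq. (A1) gives $E_N\le-(N-1)\Delta$. For the lower bound, give each bond half the kinetic energy of its two molecules. A normalized function on $\mathbb Z$ satisfies $|g(r)|^2\le\|\nabla g\|$. Each bond therefore contributes at least $\min_g(t\|\nabla g\|^2-3v\|\nabla g\|)\ge-9v^2/(4t)$. This proves Eq. (3).

*Finite synthetic lattices.* As $N_{\rm int}\to\infty$, the ground-state energy of the open lattice tends to $E_N$. The square roots of the ground states' marginal distributions on $r$ then form a minimizing sequence, which converges to $\psi$. Equation (A2) also bounds their second moments uniformly for large $N_{\rm int}$. Hence $\sigma^{ij}$ converges to its value in $\psi$.

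## Appendix B: The world sheet and a reflection inequality

From now on we set $t=1$. The free propagator is

$$
p_s(k)=\langle k|e^{-sK}|0\rangle=e^{-2s}\,\mathcal I_k(2s),
$$

where $\mathcal I_k$ is the modified Bessel function. It is the law of a difference of two independent Poisson variables, so it is even, log-concave, and nonincreasing in $|k|$.

Let $|{\rm flat}\rangle$ be the configuration with all $r_j=0$, and fix $T>0$. Since the ground state is unique and positive, every bounded function $F(r)$ satisfies

$$
\langle F\rangle=\lim_{M\to\infty}\frac{\langle{\rm flat}|e^{-MTH}Fe^{-MTH}|{\rm flat}\rangle}{\langle{\rm flat}|e^{-2MTH}|{\rm flat}\rangle}.\tag{B1}
$$

Expanding in the interactions gives a probability measure on paths, in which the molecules perform free random walks between *events*. An event on bond $j$ has one of three types:

| Type | Condition | Change of $(h_j,h_{j+1})$ | Weight |
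|---|---|---|---|
| exchange | $r_j=1$ | $(1,-1)$ | $v$ |
| exchange | $r_j=-1$ | $(-1,1)$ | $v$ |
| contact | $r_j=0$ | $(0,0)$ | $-W\le v$ |

All the estimates below are uniform in large $M$.

**Definition.** A *network* is a finite graph with integer heights on its vertices and weight $\prod_ew_e(\nabla_eh)$, where each $w_e$ is summable, even, and nonnegative, and

$$
w_e(k+2)\le w_e(k)\quad\text{for }k\ge0 .
$$

Heights are counted modulo a common translation.

Fix the times and bonds of the events, and whether each is an exchange or a contact. The remaining sum over heights is a network:

- A free stretch of duration $s$ is an edge of weight $p_s$.
- An exchange is a pair of vertices joined by the weight $\mathbf 1_{|k|=1}$. Each of the two molecules arrives at one vertex and leaves from the other.
- Contacts and the flat boundary conditions are edges of weight $\mathbf 1_{k=0}$.

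**Lemma 1.** *In a network, the following hold.*

*(a) The total weight $g(k)$ of configurations with $h_x=0$ and $h_y=k$ is even, and $g(k+2)\le g(k)$ for $k\ge0$.*

*(b) $\langle U(h_x-h_y)\,U(h_z-h_y)\rangle\ge0$ for every bounded, odd, nondecreasing function $U$.*

*Proof.* Fix an integer $a$ and the values of $|h-a|$ at all vertices. For integers $b,b'\ge0$ we have $w_e(b-b')\ge w_e(b+b')$. The signs of the nonzero values of $h-a$ therefore form a zero-field Ising ferromagnet. By the first Griffiths inequality [17], any two signs are at least as likely to agree as to disagree.

For (a), take $h_x=0$, $a=k+1$, and $|h_y-a|=1$. The signs at $x$ and $y$ agree when $h_y=k$ and disagree when $h_y=k+2$. For (b), take $a=h_y=0$. ∎

Apply (b) in Eq. (B1), with $U$ a truncation of the identity. Appendix A lets us remove the truncation after $M\to\infty$, which gives $\langle(h_i-h_k)(h_j-h_k)\rangle\ge0$. Hence

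$$
\langle(h_i-h_j)^2\rangle\le\langle(h_i-h_k)^2\rangle+\langle(h_k-h_j)^2\rangle .
$$

Together with $\langle r_j^2\rangle\le\xi^2$, this proves Eq. (2) and completes the proof of Theorem 1.

## Appendix C: Proof that interaction events are rare

Cut time into slices of duration $T\ge2$. A bond is *active* in a slice if it carries an event there. A *cluster* $I$ is a maximal run of consecutive active bonds in one slice, and $|I|$ is its number of bonds. Let $\mathcal A$ be the random set of all clusters.

We will show that deleting a cluster greatly increases the probability of $\mathcal A$. Two estimates are needed: molecules seldom meet, and the displacements caused by exchanges can be undone at bounded cost.

**Lemma 2.** *There is a constant $\kappa_1$ such that, for all $s,s'>0$ and all integers $x,k$,*

$$
\frac{p_s(x)\,p_{s'}(k-x)}{p_{s+s'}(k)}\le\frac{\kappa_1}{\sqrt{\min(s,s')}} .
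$$

*Proof.* The ratio is unchanged if each $p_s(x)$ is replaced by the normalized tilted law proportional to $e^{\lambda x}p_s(x)$. This law has variance $a_s=2s\cosh\lambda$, and its characteristic function has modulus $e^{-a_s(1-\cos\theta)}$. Chebyshev's inequality and Fourier inversion place its maximum between $c/\sqrt{1+a_s}$ and $C/\sqrt{1+a_s}$.

By log-concavity, we can choose $\lambda$ so that the tilted $p_{s+s'}$ is maximal at $k$. The ratio is then at most $C\sqrt{(1+a_s+a_{s'})/[(1+a_s)(1+a_{s'})]}$, which proves the claim. ∎

**Lemma 3.** *Let $g$ be as in Lemma 1(a). For $T\ge2$ and every integer $d$,*

$$
\sum_kp_T(k-d)\,g(k)\le2\sum_kp_T(k)\,g(k).
$$

*Proof.* The Bessel recurrence gives

$$
p_T(0)-p_T(1)\le p_T(0)-p_T(2)=p_T(1)/T ,\tag{C1}
$$

so $p_T(0)\le2p_T(1)$.

The function $g$ is a positive combination of indicators of the sets $G_a=\{-a,-a+2,\dots,a\}$, or a monotone limit of such combinations. It suffices to treat one indicator. Since $p_T$ decreases with $|k|$, a translate of $G_a$ has $p_T$-mass at most $\max[p_T(G_a),p_T(G_{a+1})]$.

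Now move each nonzero point of $G_{a+1}$ one step toward zero. For even $a$, this gives $p_T(G_{a+1})\le p_T(G_a)+p_T(0)$, and $0\in G_a$. For odd $a$, it gives the same inequality, and $p_T(0)\le2p_T(1)\le p_T(G_a)$. In both cases $p_T(G_{a+1})\le2p_T(G_a)$. ∎

**Theorem 4.** *There is a constant $\kappa_2$ such that, if $T\ge2$ and $\kappa_2v\sqrt T\le1$, then for every $I\in\mathcal A$,*

$$
\Pr(\mathcal A)\le\big(\kappa_2v\sqrt T\big)^{|I|}\,\Pr(\mathcal A\setminus\{I\}).
$$

*Proof.* Fix the events outside $I$ as in Appendix B. We bound the sum over the events inside $I$, measuring time from the start of its slice.

First fix the times, bonds, and types of these events. Let $n\ge|I|$ be their number, and let $n_j$ be the number involving molecule $j$. The height of molecule $j$ is a free walk plus a known accumulated displacement $d_j(\tau)$. If its total change over the slice is $k_j$, the weight of the cluster is at most

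$$
v^n\prod_jp_T\big(k_j-d_j(T)\big)
$$

times the probability that independent random-walk bridges satisfy the $n$ event conditions.

Each bond contains exactly one even-numbered molecule. Condition on the bridges of the odd-numbered molecules. Each event then prescribes the value of one even bridge at one time. Suppose an even molecule $j$ has event times $\tau_1<\dots<\tau_{n_j}$, and put $\tau_0=0$. By Lemma 2 and the Markov property, its conditions hold with probability at most

$$
\prod_{l=1}^{n_j}\kappa_1\left[(\tau_l-\tau_{l-1})^{-1/2}+(T-\tau_l)^{-1/2}\right].\tag{C2}
$$

This bound is independent of the types and the heights. Integrating from the last time to the first shows that its integral over ordered times is at most $(4\kappa_1\sqrt T)^{n_j}$.

Next, sum over the types. We enlarge the sum by allowing each event to displace each of its two molecules independently by $0$ or $\pm1$. Molecule $j$ then crosses the slice along an edge of weight $p_T$, followed by $n_j$ edges of weight $\mathbf 1_{|k|\le1}$. Together with the events outside $I$, this is again a network.

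For one molecule, these edges amount to a sum of $3^{n_j}$ translates of $p_T$. The rest of the network supplies a function $g$ as in Lemma 1(a). By Lemma 3, replacing these edges by the single edge $p_T$ costs a factor of at most $2\cdot3^{n_j}$. Doing this for each molecule in turn costs at most

$$
2^{|I|+1}3^{2n}\le36^n ,
$$

and leaves exactly the network with the cluster $I$ deleted.

Finally, sum over times and bonds. Each event of an even molecule lies on one of at most two bonds. If this molecule touches $b_j\in\{1,2\}$ bonds of $I$, then $n_j\ge b_j$, and these numbers satisfy $\sum_{j\ \rm even}b_j=|I|$. With $y=288\kappa_1v\sqrt T\le1/2$, the total factor is at most

$$
\prod_{j\ \rm even}\ \sum_{n_j\ge b_j}y^{n_j}\le(2y)^{|I|}.
$$

Summing over the outside events proves the theorem with $\kappa_2=576\kappa_1$. ∎

## Appendix D: Proof of the comparison with the Gaussian field

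We now prove Theorem 3. We first compare the world sheet with a Gaussian field that has some frozen edges, and then eliminate the frozen edges.

**Lemma 4.** *Let $Q$ be a positive-definite quadratic form on a lattice $\Lambda$. Give $\varphi\in\Lambda$ the weight $e^{-Q(\varphi)/2+a\cdot\varphi}$, with $a$ real. For every real vector $b$,*

$$
|\langle e^{\mathrm ib\cdot\varphi}\rangle_a|\le\langle e^{\mathrm ib\cdot\varphi}\rangle_0 .
$$

*The same bound therefore holds for any mixture over $a$.*

*Proof.* We use the duplication method of Ref. [11]. Let $Z(z)=\sum_\varphi e^{-Q(\varphi)/2+z\cdot\varphi}$. For two copies, $\varphi+\varphi'$ and $\varphi-\varphi'$ range independently over a common coset $\chi$ of $2\Lambda$ in $\Lambda$. Hence

$$
Z(z)Z(z')=\sum_\chi\Theta_\chi(z+z')\,\Theta_\chi(z-z'),\qquad
\Theta_\chi(z)=\sum_{\zeta\in\chi}e^{-Q(\zeta)/4+z\cdot\zeta/2}.
$$

It follows that

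$$
|Z(a+\mathrm ib)|\,Z(0)=\Big|\sum_\chi\Theta_\chi(a+\mathrm ib)^2\Big|\le\sum_\chi|\Theta_\chi(a+\mathrm ib)|^2=Z(a)Z(\mathrm ib).\qquad∎
$$

Set $J_0=J_1/2$ and define the numerical constants

$$
\gamma=e^{-\pi^2/(2J_0)},\qquad\vartheta=\sum_{k\in\mathbb Z}e^{-J_0k^2/2},\qquad\eta=\frac{\gamma}{3\vartheta}<\frac14,\qquad c_0=\frac{\eta^4\sqrt{J_0\eta}}{2\kappa_2}.
$$

Given $m\le c_0/v$, choose

$$
T=\frac{4m^2}{J_0\eta},\qquad J_*=\frac{J_0}{m^2}.
$$

Then $T\ge2$ and $\kappa_2v\sqrt T\le\eta^4$.

By *box edges* we mean edges with at least one end in the box of radius $L$. For a set $B$ of box edges, let $\Lambda_B$ be the lattice of integer fields that vanish outside the box and have $\nabla_e\varphi=0$ for all $e\in B$. Give $\Lambda_B$ the Gaussian weight with $Q=J_0\sum_e(\nabla_e\varphi)^2$. Let $Z_B$ be its partition function, and let $f^B$ be the characteristic function of $\varphi_0$.

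If $B\subset B'$, split $\Lambda_B$ into cosets of $\Lambda_{B'}$. Lemma 4 then gives

$$
0\le f^B(q)\le f^{B'}(q).\tag{D1}
$$

### 1. Freezing the clusters

Record the heights on the square grid of points $(j,kT)$. Edges in the time direction are vertical. For a cluster $I$, let $\mathcal E(I)$ consist of the $|I|+1$ vertical edges of its molecules and the $|I|$ horizontal edges joining them at the start of its slice. Different clusters have disjoint edge sets.

Given $\mathcal A$, the weight of the grid heights is a product, apart from the flat boundary conditions. Each cluster contributes a function of the differences along $\mathcal E(I)$. Every other vertical edge contributes $p_T$.

By the Hartman–Watson theorem [18], there is a probability measure $\mu$ on $(0,\infty)$ such that

$$
\frac{p_T(k)}{p_T(0)}=\int e^{-Jk^2/2}\,\mu(dJ).
$$

Introduce such a variable $J_e$ on each vertical edge outside the clusters, and call the edge *stiff* if $J_e>J_*$. Given $\mathcal A$ and the heights, the $J_e$ are independent, with laws proportional to $e^{-Jk^2/2}\mu(dJ)$. This factor is nonincreasing in $J$. By Markov's inequality and Eq. (C1), an edge is therefore stiff with conditional probability at most

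$$
\mu(J>J_*)\le\frac{1-p_T(1)/p_T(0)}{1-e^{-J_*/2}}\le\frac4{TJ_*}=\eta .\tag{D2}
$$

Center the box at $(i,0)$, with $L=|i-j|-1$ and $M>L+1$. The point $(j,0)$ lies outside it, and we fix the height there to zero. If the box overhangs an end of the chain, prolong each row by auxiliary vertices, joined in a line with weights $e^{-J_*k^2/2}$. Summing over these vertices gives a constant, so they do not affect the physical heights.

Let $D$ be the set of box edges that are stiff or belong to some $\mathcal E(I)$. Condition on $\mathcal A$, all $J_e$, the heights outside the box, the differences along $D$, and all heights modulo $m$. The remaining configurations have the form

$$
h=h^0+m\varphi,\qquad\varphi\in\Lambda_D .
$$

The cluster factors and stiff-edge factors are now constant. Every other edge has weight $e^{-Jk^2/2}$ with $0\le J\le J_*$, where $J=0$ stands for no interaction. Each such weight is a positive mixture over real $s$ of $e^{-J_*(k-s)^2/2}$. Since $m^2J_*=J_0$, Lemma 4 applies to $\varphi$. Averaging over the conditioning gives

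$$
\left|\langle e^{\mathrm iq(h_i-h_j)}\rangle\right|\le\mathbb E\,f^D(mq).\tag{D3}
$$

### 2. Bounding the frozen set

By Eq. (D2), the stiff edges can be coupled inside a random set that contains each grid edge independently with probability $\eta$, independently of $\mathcal A$. Let $B$ be the union of this set with $\mathcal E(\mathcal A)=\bigcup_{I}\mathcal E(I)$. Then $D\subset B$, and

$$
\Pr(B)\propto\Big(\frac\eta{1-\eta}\Big)^{|B|}Y(B),\qquad
Y(B)=\sum_{\mathcal A:\ \mathcal E(\mathcal A)\subset B}\Pr(\mathcal A)\,\eta^{-|\mathcal E(\mathcal A)|}.
$$

Take $e\notin B$. Every additional term in $Y(B\cup e)$ contains exactly one cluster $I$ with $e\in\mathcal E(I)$. If $|I|=n$, then $|\mathcal E(I)|=2n+1$, and there are at most $n+1$ choices of $I$. Deleting $I$ and using Theorem 4 gives

$$
\frac{Y(B\cup e)}{Y(B)}\le1+\sum_{n\ge1}(n+1)\,\eta^{4n-(2n+1)}\le\frac1{(1-\eta)^2}.
$$

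Consequently,

$$
\frac{\Pr(B\cup e)}{\Pr(B)}\le\frac{\eta}{(1-\eta)^3}\le3\eta=\frac\gamma\vartheta .\tag{D4}
$$

Following the strategy of Refs. [13,14], we compare this law with the measure $\nu(B)\propto\gamma^{|B|}Z_B$ on sets of box edges. In $Z_B$, the fields with $\nabla_e\varphi=k$, if there are any, form a coset of $\Lambda_{B\cup e}$. By Poisson summation, a shifted Gaussian lattice sum is at most the centered one. Applied to the edges other than $e$, this bounds the coset's contribution by $e^{-J_0k^2/2}Z_{B\cup e}$. Thus $Z_B\le\vartheta Z_{B\cup e}$, and

$$
\frac{\nu(B\cup e)}{\nu(B)}\ge\frac\gamma\vartheta .\tag{D5}
$$

Reveal the box edges one at a time. Equations (D4) and (D5) allow a coupling in which $D$ is contained in a sample of $\nu$. By Eq. (D1),

$$
\mathbb E\,f^D(q)\le\sum_B\nu(B)\,f^B(q).\tag{D6}
$$

### 3. Removing the frozen edges

The right side of Eq. (D6) is the characteristic function of $\varphi_0$ in the model with edge weight

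$$
w(k)=e^{-J_0k^2/2}\,(1+\gamma\,\delta_{k,0}),
$$

as one sees by expanding the product over edges. For integer $k$, write $\delta_{k,0}=\int_{-\pi}^\pi\cos(\theta k)\,d\theta/2\pi$. A Gaussian integration then gives

$$
w(k)=\sqrt{\frac{2J_0}\pi}\int ds\;e^{-J_0(k-s)^2}\,e^{-J_0s^2}\left[1+\gamma\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{\theta^2/(2J_0)}\cos(2\theta s)\right].
$$

The bracket is nonnegative by the choice of $\gamma$. Hence $w$ is a positive mixture of shifted Gaussians with stiffness $2J_0=J_1$. Lemma 4 gives

$$
\sum_B\nu(B)f^B(q)\le f_L(q).
$$

Combining this with Eqs. (D3) and (D6), and letting $M\to\infty$, proves Theorem 3. ∎
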